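# The Spectral Distance between Coherent States of the Fuzzy Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Connes distance between Bloch coherent states of the fuzzy sphere to all orders in the inverse spin. The answer is an explicit finite sum, which is exact for spins up to 5 and for nearly antipodal points. At any fixed angle in $(0,\pi)$ it ceases to be exact for large spin, but its error is exponentially small. We also obtain the sharp rate of convergence to the round metric, uniformly on the sphere.

*MSC class* [2020]: Primary 46L87; secondary 58B34, 81R30, 41A60.

*Keywords*: fuzzy sphere, spectral distance, coherent states, Schur–Cohn matrix.

## 1. Introduction

A noncommutative approximation of a manifold should recover its distances, and one would like to know how accurately it does so. The basic example is the fuzzy sphere [1], where functions on $\mathbb S^2$ are replaced by the matrix algebra $\mathcal A_N=M_{N+1}(\mathbb C)$. Rieffel proved that these algebras converge to the sphere as quantum metric spaces [2].

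The part of the points is played by the Bloch coherent states. D'Andrea, Lizzi and Várilly [3] studied the spectral distance $d_N(\theta)$ between two such states at an angle $\theta$. They showed that $\rho_N(\theta)\le d_N(\theta)\le\theta$, where

$$\rho_N(t)=\sum_{n=1}^N\binom Nn(\sin\tfrac t2)^{2n}(\cos\tfrac t2)^{2(N-n)}\sum_{l=1}^n\frac1{\sqrt{l(N-l+1)}},$$

and deduced that $d_N(\theta)\to\theta$ uniformly. They found the exact distance for $N=1$ and for $\theta=\pi$.

The bound $\rho_N(\theta)$ comes from placing one state at a pole. Placing the two states symmetrically about the equator gives instead the lower bound

$$\lambda_N(\theta):=\rho_N\Big(\frac{\pi+\theta}2\Big)-\rho_N\Big(\frac{\pi-\theta}2\Big).\tag{1.1}$$

It agrees with both known cases, so it is natural to conjecture that $d_N=\lambda_N$. We prove that

$$d_N(\theta)=\lambda_N(\theta)\qquad\text{if } N\le10,\ \text{ or if }\ \theta\ge\pi-4\arctan N^{-1/2}.\tag{1.2}$$

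In general, however, the conjecture is false, and it fails by an exponentially small amount. For each $\theta\in(0,\pi)$ there is $c>0$ such that

$$4^{-N}\le d_N(\theta)-\lambda_N(\theta)\le e^{-cN}\qquad\text{for all large }N.\tag{1.3}$$

Thus $\lambda_N$ supplies the complete asymptotic expansion of the distance. With $\tau=\tan(\theta/2)$, it begins

$$d_N(\theta)=\theta-\frac{\tau}{N+1}-\frac{9\tau+7\tau^3}{12(N+1)^2}+O(N^{-3}).\tag{1.4}$$

The coefficients diverge at $\theta=\pi$, where the deficit is of order $N^{-1/2}$. A single statement covers all angles, including those that vary with $N$:

$$\lim_{N\to\infty}\frac{\theta-d_N(\theta)}{\theta-\lambda_N(\theta)}=1\qquad\text{uniformly for }0<\theta\le\pi.\tag{1.5}$$

Sect. 2 fixes notation and expands $\lambda_N$. In Sect. 3 we reduce the conjecture to the positivity of one explicit matrix, prove (1.2), and discuss earlier work. Sect. 4 estimates the negative part of that matrix from both sides and proves (1.3)–(1.5).

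## 2. Preliminaries on the fuzzy sphere

Put $M=N+1$ and $j=N/2$. The algebra $\mathcal A_N$ acts on the spin-$j$ module $V_j$, with basis $e_n=|j,n-j\rangle$, $0\le n\le N$. As in [3], the Dirac operator on $V_j\otimes\mathbb C^2$ is $D_N=1+\sum_kJ_k\otimes\sigma_k$. The *spectral distance* [4] between two states is

$$d_N(\omega,\omega')=\sup\{\,|\omega(a)-\omega'(a)|:a=a^*,\ L(a)\le1\,\},\qquad L(a):=\|[D_N,a\otimes1]\|.$$

The full spectral triple of [3] gives the same distance [3, Prop. 3.6].

The coherent states along a meridian are $\psi_t(a)=\langle\xi_t,a\xi_t\rangle$, where

$$\xi_t=\sum_{n=0}^N\binom Nn^{1/2}(\sin\tfrac t2)^n(\cos\tfrac t2)^{N-n}e_n .$$

The seminorm $L$ is $SU(2)$-invariant [3, Lemma 4.8], so the distance $d_N(\theta)$ between two coherent states depends only on their angle. Let $\hat a$ be the diagonal matrix with entries $\hat a_{nn}=\sum_{l=1}^n(l(M-l))^{-1/2}$. Up to sign, this is the test element of [3], and $\rho_N(t)=\psi_t(\hat a)$.

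We write $X\circ Y$ for the entrywise product of matrices, $\|X\|_1$ for the trace norm, and $X_-\ge0$ for the negative part of a hermitian matrix. Recall that $X\circ Y\ge0$ if $X,Y\ge0$, and that $X\ge Y$ implies $\operatorname{Tr}X_-\le\operatorname{Tr}Y_-$. The letters $C,c$ denote positive constants independent of $N$.

**Lemma 2.1.** *We have $0\le\rho_N'\le1$. Uniformly on compact subsets of $(0,\pi)$, $\rho_N'$ has a complete expansion in powers of $1/M$, beginning*

$$\rho_N'(t)=1-\frac1{2M\sin^2t}+\frac1{M^2}\Big(\frac1{2\sin^2t}-\frac7{8\sin^4t}\Big)+O(M^{-3}).\tag{2.1}$$

*Consequently $\lambda_N(\theta)$ has a complete expansion for $\theta<\pi$, beginning as in (1.4).*

*Proof.* Let $p=\sin^2(t/2)$ and $f(p)=\sqrt{p(1-p)}=dp/dt$. Differentiation gives

$$\rho_N'(t)=\frac1{f(p)}\sum_{n=0}^M\binom Mnp^n(1-p)^{M-n}f(n/M).$$

Concavity of $f$ proves the first claim. The sum is a Bernstein polynomial of a bounded function that is smooth on $(0,1)$. Taylor's formula and the binomial moments give its complete expansion [5, §1.6]:

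$$f+\frac{f^2f''}{2M}+\frac1{M^2}\Big(\frac{(1-2p)f^2f'''}6+\frac{f^4f''''}8\Big)+\cdots.$$

Since $f''=-1/(4f^3)$ and $4f^2=\sin^2t$, this is (2.1). Over $|t-\frac\pi2|\le\frac\theta2$, the integrals of $\sin^{-2}t$ and $\sin^{-4}t$ are $2\tau$ and $2\tau+\frac23\tau^3$. ∎

## 3. Duality for the spectral distance

### 3.1 The Dirac commutator

The operator $D_N$ has eigenvalues $j+1$ and $-j$, with orthonormal eigenvectors [3, Prop. 3.3]

$$f_m^+=\frac1{\sqrt M}\binom{\sqrt{m+1}\,e_m}{\sqrt{N-m}\,e_{m+1}},\qquad f_n^-=\frac1{\sqrt M}\binom{-\sqrt{N-n}\,e_n}{\sqrt{n+1}\,e_{n+1}},$$

for $-1\le m\le N$ and $0\le n<N$. Define the $(N+2)\times N$ matrix

$$(\partial a)_{mn}:=M\langle f_m^+,(a\otimes1)f_n^-\rangle=\sqrt{(N-m)(n+1)}\,a_{m+1,n+1}-\sqrt{(m+1)(N-n)}\,a_{mn}.$$

For $a=a^*$, the commutator $[D_N,a\otimes1]$ is off-diagonal, with blocks $\partial a$ and $-(\partial a)^*$. Therefore $L(a)=\|\partial a\|\le M\|a\|$.

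**Lemma 3.1.** $d_N(\theta)\le\theta\sqrt{1-1/M}$.

*Proof.* At $t=0$ we have $\frac d{dt}\psi_t(a)=\sqrt N\operatorname{Re}a_{01}$, while $(\partial a)_{-1,0}=\sqrt M\,a_{01}$. So this derivative is bounded by $\sqrt{N/M}\,L(a)$. By invariance the same bound holds at every point of a great circle, and we integrate. ∎

For $a=a^*$, let $\nabla a$ be the hermitian part of the square block $0\le m,n<N$ of $\partial a$. Then $\|\nabla a\|\le L(a)$, and

$$(\nabla a)_{mn}=\frac{a_{m+1,n+1}-a_{mn}}{K_{mn}},\qquad K_{mn}:=\frac2{\sqrt{(N-m)(N-n)}\,(x_m+x_n)},\qquad x_n:=\sqrt{\frac{n+1}{N-n}}.$$

Since $1/(x+x')=\int_0^\infty e^{-yx}e^{-yx'}dy$, we have $K\ge0$. Also $K_{nn}\le N^{-1/2}$ and $\operatorname{Tr}K=\rho_N(\pi)\le\pi$. Finally, $(\partial\hat a)_{mn}=\delta_{mn}$, so $L(\hat a)=1$ and $\nabla\hat a=1$.

### 3.2 A positivity criterion

Fix $\theta\in(0,\pi]$ and put

$$r=\tan\frac{\pi-\theta}4,\qquad v=\xi_{(\pi-\theta)/2},\qquad u=\xi_{(\pi+\theta)/2}.$$

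Thus $v_n=(1+r^2)^{-N/2}\binom Nn^{1/2}r^n$ and $u_n=v_{N-n}$. We extend both sequences by zero to $\mathbb Z$. Their generating polynomials satisfy

$$v(z)=(1+r^2)^{-N/2}P_N(rz),\qquad u(z)=z^Nv(1/z),\qquad P_N(w):=\sum_{n=0}^N\binom Nn^{1/2}w^n.$$

In particular, $|u|=|v|$ on the unit circle. Define

$$R_{mn}:=\sum_{l\ge0}(v_{m-l}v_{n-l}-u_{m-l}u_{n-l}).$$

Since $u$ and $v$ have the same autocorrelations, $R_{mn}=0$ unless $0\le m,n<N$. This is the *Schur–Cohn matrix* of $v$ [6]. If $V=(v_{m-n})$ and $U=(u_{m-n})$ are $N\times N$ Toeplitz matrices, then

$$R=VV^*-UU^*,\qquad \sum_{m,n}R_{mn}z^mz'^n=\frac{v(z)v(z')-u(z)u(z')}{1-zz'}.\tag{3.1}$$

The second formula shows that $R_{N-1-m,N-1-n}=R_{mn}$.

**Proposition 3.2.** *Let $S:=K\circ R$. Then*

$$\Big(\lambda_N(\theta)^2+\frac{\|S_-\|^2}{4N^3}\Big)^{1/2}\le d_N(\theta)\le\lambda_N(\theta)+2\operatorname{Tr}S_-.\tag{3.2}$$

*In particular, $d_N(\theta)=\lambda_N(\theta)$ if and only if $S\ge0$.*

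*Proof.* We have $R_{mn}-R_{m-1,n-1}=v_mv_n-u_mu_n$. Summation by parts gives, for $a=a^*$,

$$\langle u,au\rangle-\langle v,av\rangle=\sum_{m,n}R_{mn}(a_{m+1,n+1}-a_{mn})=\operatorname{Tr}(S\,\nabla a).$$

Taking $a=\hat a$ shows that $\operatorname{Tr}S=\lambda_N(\theta)\le d_N(\theta)$. For general $a$, the identity yields $d_N(\theta)\le\|S\|_1=\operatorname{Tr}S+2\operatorname{Tr}S_-$.

If $S_-\ne0$, choose a unit vector $g$ with $\langle g,Sg\rangle=-\|S_-\|$. Let $X=K\circ gg^*$, extended by zero, and define $b\in\mathcal A_N$ by $b_{mn}=-\sum_{l\ge1}X_{m-l,n-l}$. Then $b=b^*$ and $\nabla b=-gg^*$. Since $\|X\|\le\operatorname{Tr}X\le N^{-1/2}$, we get $\|b\|\le N^{1/2}$ and $L(b)\le2N^{3/2}$.

For $a=\hat a+\varepsilon b$ with $\varepsilon\ge0$,

$$(\partial a)^*\partial a=1-2\varepsilon gg^*+\varepsilon^2(\partial b)^*\partial b\le1+4N^3\varepsilon^2.$$

Hence $d_N(\theta)\ge(\lambda_N(\theta)+\varepsilon\|S_-\|)(1+4N^3\varepsilon^2)^{-1/2}$. Optimizing over $\varepsilon$ gives the left inequality. ∎

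### 3.3 Exact distances

**Proposition 3.3.** *If $P_N$ has no zero in $|w|<r$, then $d_N(\theta)=\lambda_N(\theta)$. This holds in both cases of (1.2).*

*Proof.* Under this hypothesis, $B=u/v$ is holomorphic on the closed unit disc, after cancelling common zeros, and unimodular on its boundary. Its $N\times N$ Toeplitz matrix $T$ is a contraction with $U=VT$. Thus $R=V(1-TT^*)V^*\ge0$, and so $S\ge0$.

The condition on $\theta$ in (1.2) says that $r\sqrt N\le1$. Then $v_0\ge v_1\ge\dots\ge v_N\ge0$, and by the Eneström–Kakeya theorem $v(z)$ has no zero in $|z|<1$.

For $N\le10$ we show that all zeros of $P_N$ lie on the unit circle. This is clear for $N=1$. Otherwise put $l=\lfloor N/2\rfloor$ and write $P_N(w)=(1+w)^{N-2l}w^lQ_N(w+1/w)$. We need $Q_N$ to have $l$ zeros in $[-2,2]$. The table gives $Q_N$ to three decimals, with $l+1$ points at which its signs alternate.

| $N$ | $Q_N(y)$ | points |
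|---|---|---|
| 2 | $y+1.414$ | $-2,2$ |
| 3 | $y+0.732$ | $-2,2$ |
| 4 | $y^2+2y+0.449$ | $-2,-1,2$ |
| 5 | $y^2+1.236y-0.074$ | $-2,-1,2$ |
| 6 | $y^3+2.449y^2+0.873y-0.427$ | $-2,-1,0,2$ |
| 7 | $y^3+1.646y^2-0.063y-0.312$ | $-2,-1,0,2$ |
| 8 | $y^4+2.828y^3+1.292y^2-1.002y-0.216$ | $-2,-1.5,-1,0,2$ |
| 9 | $y^4+2y^3-0.835y+0.060$ | $-2,-1.5,0,0.4,2$ |
| 10 | $y^5+3.162y^4+1.708y^3-1.695y^2-0.633y+0.290$ | $-2,-1.8,-1,0,0.4,2$ |

All these values exceed $0.03$ in modulus, and rounding changes them by less than $0.016$. ∎

For example,

$$d_2(\theta)=\sqrt2\sin\tfrac\theta2,\qquad d_3(\theta)=\frac{3+2\sqrt3}4\sin\tfrac\theta2+\frac{2\sqrt3-3}{12}\sin^3\tfrac\theta2.$$

### 3.4 Comparison with the literature

On the Moyal plane, the distance between coherent states is exactly Euclidean [7]. For the sphere, Devi, Kumar, Chakraborty and Scholtz [8] expressed the condition $L(a)\le1$ in the eigenspinor basis, as we do in Sect. 3.1. They recovered the case $N=1$ and obtained an almost exact estimate for $N=2$, reporting that higher spins remained intractable.

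Recently Oggad, Glazebrook and Fields [9, Thm. 11.1] showed that the polar distance of [3] satisfies $\pi-d_N(\pi)\sim-2\zeta(\frac12)M^{-1/2}$. By (1.4), this order is exceptional: at every other fixed angle the deficit is of order $1/N$. We know of no earlier exact formula for $N\ge2$ and $0<\theta<\pi$, nor of an earlier determination of that order.

Bounding a spectral distance by a trace norm is a standard matrix form of Kantorovich duality; see [10]. The implication from zero-freeness to $R\ge0$ belongs to the classical theory of Schur and Cohn. The polynomial $P_N$ lies in the family $\sum_n\binom Nn^\gamma w^n$, whose real-rootedness is studied in [11]. Our analysis of it below adapts the summation and contour methods used for related series in [12, 13].

## 4. The large $N$ limit

### 4.1 An auxiliary polynomial

The asymptotics of $P_N$ contain a saddle-point term and an endpoint term:

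$$\Sigma_N(w):=(8\pi M)^{1/4}w^{1/2}(1+w^2)^{(N-1)/2},\qquad E_N(w):=-\frac1w\sqrt{\frac2{\pi N\log N}}.$$

They compete where $|1+w^2|=1$. For $0<r<1$, this happens at $w_*=re^{i\phi_*}$, where $\phi_*\in(\frac\pi4,\frac\pi3)$ is defined by $\cos2\phi_*=-r^2/2$. We put

$$s=s_1+is_2:=\frac{w_*^2}{1+w_*^2},\qquad\text{so that}\quad s_1=\frac{r^4}2\in(0,\tfrac12),\quad s_2>0.$$

**Lemma 4.1.**

*(i) $P_N=(1+o(1))\Sigma_N$, uniformly on compact subsets of $\{0<|w|\le1,\ |\arg w|<\frac\pi4\}$.*

*(ii) If $0<\delta<\frac\pi4$, then $|P_N(re^{i\phi})|\le CN|1+r^2e^{2i\delta}|^{N/2}$ for $\delta\le|\phi|\le\pi$, uniformly for $r$ in compact subsets of $(0,1)$.*

*(iii) Uniformly for $w$ in a neighbourhood of $w_*$, and for all $t>0$,*

$$P_N(w)=(1+o(1))\Sigma_N(w)+(1+o(1))E_N(w),\tag{4.1}$$

$$|P_N(tw)|\le C\big(N^{-1/4}+|\Sigma_N(w)|\big)\max(t^{-1/2},t^{N+1/2}).\tag{4.2}$$

*Proof.* We may assume $0\le\arg w\le\pi$. Let

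$$f(\nu)=w^\nu\Big(\frac{\Gamma(N+1)}{\Gamma(\nu+1)\Gamma(N-\nu+1)}\Big)^{1/2},\qquad\nu=Mk-\tfrac12.$$

On the strip $0\le\operatorname{Re}k\le1$, Stirling's formula gives

$$f(\nu)=(2\pi M)^{-1/4}w^{-1/2}\eta_N(k)\,e^{M\Phi_w(k)},\qquad\Phi_w(k)=k\log w-\tfrac k2\log k-\tfrac{1-k}2\log(1-k).$$

Here $\eta_N$ is uniformly bounded and tends uniformly to $1$ away from $k=0,1$. With $x(k):=\sqrt{k/(1-k)}$, taken with positive real part, we have $\Phi_w'=\log w-\log x$. Hence

$$\frac{\partial}{\partial y}\operatorname{Re}\Phi_w(k+iy)=\arg x(k+iy)-\arg w.\tag{4.3}$$

This is at most $3\pi/2$ in modulus, so the Abel–Plana formula applies. With $\nu_0=-\frac12$ and $\nu_1=N+\frac12$, it reads

$$P_N(w)=\int_{\nu_0}^{\nu_1}f\,d\nu+I(\nu_1)-I(\nu_0),\qquad I(\nu):=i\int_0^\infty\frac{f(\nu+iy)-f(\nu-iy)}{e^{2\pi y}+1}\,dy.\tag{4.4}$$

By (4.3), $I(\nu_0)=O(N^{-1/4}|w|^{-1/2})$ and $I(\nu_1)=O(N^{-1/4}|w|^{N+1/2})$, even with the integrands replaced by their moduli.

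For $\arg w<\frac\pi2$, let $\mathcal C_w$ be the circular arc from $k=0$ to $k=1$ on which $x(k)=tw$, $0<t<\infty$. Along it,

$$d\operatorname{Re}\Phi_w=-\log t\;d\operatorname{Re}k.$$

At $t=1$ it passes through the saddle $k=w^2/(1+w^2)$, where $\Phi_w=\frac12\log(1+w^2)$ and $\Phi_w''=-(1+w^2)^2/(2w^2)$. Consider a subarc in the strip that contains the saddle in its interior and along which $\operatorname{Re}k$ has positive derivative. The saddle is the unique maximum of $\operatorname{Re}\Phi_w$ there, and it is nondegenerate. By Laplace's method [14], the integral of $f\,d\nu$ over this subarc is $(1+o(1))\Sigma_N(w)$, and that of $|f\,d\nu|$ is $O(|\Sigma_N(w)|)$.

If $\arg w<\frac\pi4$, the whole of $\mathcal C_w$ is such a subarc. Since $|1+w^2|>1$, the terms $I(\nu_0)$ and $I(\nu_1)$ are negligible, and (i) follows. For (ii), integrate along $\mathcal C_{w_0}$ with $w_0=re^{i\delta}$. There $\operatorname{Im}k\ge0$, so $\operatorname{Re}\Phi_w\le\operatorname{Re}\Phi_{w_0}\le\frac12\log|1+w_0^2|$.

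Now let $w$ be near $w_*$. The arc meets the edges of the strip at $iy_1$ and $1+iy_1$, where $\frac\pi4+\frac12\arctan y_1=\arg w$. Deform the first integral in (4.4) to go vertically from $0$ to $iy_1$, along the arc to $1+iy_1$, and vertically down to $1$.

Since $0<s_1<1$, the middle piece contains the saddle and contributes $(1+o(1))\Sigma_N(w)$. On either vertical piece, (4.3) equals $\frac12(\arctan y-\arctan y_1)$, so $\operatorname{Re}\Phi_w$ lies at least $cy$ below its value at $y=0$. Thus the right piece and $I(\nu_1)$ are exponentially small, and all the integrals together have absolute size $O(N^{-1/4}+|\Sigma_N(w)|)$. Using the same contours for $P_N(tw)$ multiplies the integrands by $t^\nu$. This proves (4.2).

The left piece and $-I(\nu_0)$ combine, up to $O(e^{-cN})$, into

$$\int_{-1/2-i\infty}^{-1/2+iMy_1}\frac{f(\nu)\,d\nu}{1-e^{2\pi i\nu}},$$

whose integrand is $O(N^{-1/4}e^{-c|\operatorname{Im}\nu|})$. For $|\operatorname{Im}\nu|\le\log^2N$ we have $\Gamma(N+1)/\Gamma(N+1-\nu)=N^\nu(1+O(N^{-1}\log^4N))$. With an error $O(N^{-1})$, the integral therefore equals

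$$\int_{-1/2-i\infty}^{-1/2+i\infty}\frac{(\sqrt Nw)^\nu}{\Gamma(\nu+1)^{1/2}}\,\frac{d\nu}{1-e^{2\pi i\nu}}.$$

This converges exponentially because $\frac\pi4<\arg w<\frac\pi2$. Move the line to $\operatorname{Re}\nu=-\frac32$, where it contributes $O(N^{-3/4})$, leaving a loop around $[-\frac32,-1]$. With $\zeta=\nu+1$, the integrand on the loop is

$$-\frac1{2\pi i}(\sqrt Nw)^{\zeta-1}\zeta^{-1/2}(1+O(\zeta)).$$

By Watson's lemma for loop integrals [14], the loop contributes $-(1+o(1))(\sqrt Nw)^{-1}(\pi\log\sqrt N)^{-1/2}$. This is $(1+o(1))E_N(w)$, proving (4.1). ∎

### 4.2 An exponential upper bound

For large $N$, the quotient $u/v$ may have poles in the disc. We replace it by a contraction that agrees with it closely wherever $v$ is not exponentially small.

**Proposition 4.2.** *Uniformly for $\theta$ in a compact subset of $(0,\pi)$,*

$$0\le d_N(\theta)-\lambda_N(\theta)\le Ce^{-cN}.$$

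*Proof.* Choose $0<\delta<\pi/8$ with $re^{2\delta}\le1$ throughout. Write $z=e^{i(\phi+iy)}$, and consider the rectangle $|\phi|\le2\delta$, $0\le y\le2\delta$. For large $N$, Lemma 4.1(i) shows that $B=u/v$ is holomorphic there, and

$$|B|\le2\Big|\frac{z^2+r^2}{1+r^2z^2}\Big|^{(N-1)/2}\le2\Big(\frac{e^{-2y}+r^2}{1+r^2e^{-2y}}\Big)^{(N-1)/2}\le2e^{-c_0Ny}$$

for some $c_0>0$. Moreover, $|B|=1$ when $y=0$.

Let $q=\lfloor c_0N/2\rfloor$ and

$$\chi(\phi)=\int_{-\delta}^\delta\cos^{2q}\tfrac{\phi-\phi'}2\,d\phi'\Big/\int_{-\pi}^\pi\cos^{2q}\tfrac{\phi'}2\,d\phi'.$$

Then $0\le\chi\le1$ on the real line, and $1-\chi\le Ce^{-cN}$ on $|\phi|\le\delta/2$. The identity $|\cos\frac{\phi+iy}2|^2=\frac12(\cos\phi+\cosh y)$ gives $|\chi|\le CNe^{qy}$ on the rectangle, and $|\chi|\le Ce^{-cN}e^{qy}$ on its vertical sides. Hence $|\chi B|\le Ce^{-cN}$ on the three sides other than the base.

Define $\Theta$ on the unit circle to be $\chi B$ for $|\phi|\le2\delta$ and zero elsewhere. It has three properties.

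1. $|\Theta|\le1$.
2. Its Fourier coefficients satisfy $|\widehat\Theta(-l)|\le Ce^{-cN}$ for all $l\ge1$. To see this, move the integral of $\chi Be^{il\phi}$ from the base to the other three sides.
3. $|u-\Theta v|\le Ce^{-cN}$ on the circle. For $|\phi|\le\delta/2$ the difference is $(1-\chi)u$, with $|u|\le\sqrt M$. Elsewhere it is at most $2|v|$, and Lemma 4.1(ii) applies.

Let $T=(\widehat\Theta(m-n))_{0\le m,n<N}$. By the first property, $\|T\|\le1$. The entry $(VT)_{mn}$ differs from $\widehat{\Theta v}(m-n)$ by $\sum_{l<0}v_{m-l}\widehat\Theta(l-n)$. The other two properties therefore give $\|U-VT\|\le Ce^{-cN}$.

Since $\|U\|,\|V\|\le\sqrt M$, it follows that

$$R\ge V(1-TT^*)V^*-Ce^{-cN}\ge-Ce^{-cN}.$$

Taking the entrywise product with $K$ yields $\operatorname{Tr}S_-\le Ce^{-cN}\operatorname{Tr}K$. Now apply (3.2). ∎

### 4.3 Failure of the exact formula

We now fix $\theta\in(0,\pi)$ and look for a negative direction of $S$ at the frequency where the two terms of (4.1) balance.

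As $\phi$ increases through $\phi_*$, the quantity $|1+r^2e^{2i\phi}|$ decreases through $1$. By continuity, there are unimodular numbers $z_N\to e^{i\phi_*}$ such that

$$\epsilon_N:=\Sigma_N(rz_N)/E_N(rz_N)$$

has modulus one. Put $A_N=(1+r^2)^{-N/2}E_N(rz_N)$ and $k_m=(m+1)/M$, so that $x(k_m)=x_m$. Define

$$\gamma(k,k'):=\frac{kk'}{x(k)+x(k')},\qquad\mathcal Q_N(G):=\frac1{M|A_N|^2}\sum_{m,n}R_{mn}z_N^{m-n}\,G(k_m)\overline{G(k_n)}\,\gamma(k_m,k_n).$$

Let $\mathcal P$ be the polygonal path with successive vertices $0$, $\frac{1-s_1}2$, $\frac{1-s_1}2-is_2$, $1-s$.

**Lemma 4.3.** *Along any subsequence on which $\epsilon_N\to\epsilon$, and for every polynomial $G$, $\mathcal Q_N(G)$ converges to*

$$\begin{aligned}\mathcal Q(G)={}&\int_0^1|G(k)|^2\gamma(k,k)\,dk+\int_0^{1-2s_1}|G(s+k)|^2\gamma(s+k,\bar s+k)\,dk\\&+2\operatorname{Re}\Big(\epsilon\int_{\mathcal P}G(k+s)\overline{G(\bar k)}\,\gamma(k+s,k)\,dk\Big).\end{aligned}\tag{4.5}$$

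*Proof.* We first omit the kernel $\gamma$, setting

$$\mathcal R_N(H,H'):=\frac1{M|A_N|^2}\sum_{m,n}R_{mn}z_N^{m-n}H(k_m)\overline{H'(k_n)}.$$

*Step 1: exponentials.* By (3.1),

$$\mathcal R_N(e^{\alpha k},e^{\beta k})=\frac{\mathsf v_N(\alpha)\overline{\mathsf v_N(\beta)}-\mathsf u_N(\alpha)\overline{\mathsf u_N(\beta)}}{M(1-e^{(\alpha+\bar\beta)/M})},\tag{4.6}$$

where

$$\mathsf v_N(\alpha)=e^{\alpha/M}v(z_Ne^{\alpha/M})/A_N,\qquad\mathsf u_N(\alpha)=e^{\alpha+\alpha/M}\,\overline{\mathsf v_N(-\bar\alpha)}.$$

For $|\alpha|\le N^{2/3}$, formula (4.1) gives, uniformly,

$$\mathsf v_N(\alpha)=1+o(1)+(\epsilon+o(1))e^{(s+o(1))\alpha}.\tag{4.7}$$

Hence (4.6) converges to

$$\frac{e^{\alpha+\bar\beta}(1+\bar\epsilon e^{-\bar s\alpha})(1+\epsilon e^{-s\bar\beta})-(1+\epsilon e^{s\alpha})(1+\bar\epsilon e^{\bar s\bar\beta})}{\alpha+\bar\beta}.$$

The convergence is locally uniform, also across $\alpha+\bar\beta=0$, by the maximum principle. Expanding the numerator identifies the limit as $\mathcal R(e^{\alpha k},e^{\beta k})$, where

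$$\begin{aligned}\mathcal R(H,H')={}&\int_0^1H\overline{H'}\,dk+\int_0^{1-2s_1}H(s+k)\overline{H'(s+k)}\,dk\\&+\epsilon\int_{\mathcal P}H(k+s)\overline{H'(\bar k)}\,dk+\overline{\epsilon\int_{\mathcal P}H'(k+s)\overline{H(\bar k)}\,dk}.\end{aligned}$$

All arguments of $H$ and $H'$ here lie in a bounded part of the strip $0\le\operatorname{Re}k\le1$.

*Step 2: a uniform bound.* We claim that (4.6) is bounded, uniformly for large $N$ and for $\alpha,\beta$ in

$$\Pi=\{\alpha:\operatorname{Re}\alpha\le1,\ |\operatorname{Im}\alpha|\le1\}.$$

Its denominator has modulus at least $c\min(|\alpha+\bar\beta|,M)$. There are three cases.

- If $|\alpha+\bar\beta|\le1$, both variables are bounded, and Step 1 applies.
- If $|\alpha+\bar\beta|>1$ and $|\alpha|,|\beta|\le N^{2/3}$, the numerator is bounded by (4.7), because $0<s_1<1$.
- In the remaining case the denominator has modulus at least $cN^{2/3}$. Applying (4.2) with $w=rz_Ne^{i\operatorname{Im}\alpha/M}$ and $t=e^{\pm\operatorname{Re}\alpha/M}$ gives $|\mathsf v_N|,|\mathsf u_N|\le CN^{1/4}\sqrt{\log N}$ throughout $\Pi$. So the numerator is $O(N^{1/2}\log N)$.

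This proves the claim. Since $R_{N-1-m,N-1-n}=R_{mn}$, the same bound holds for $\mathcal R_N(e^{\alpha(1-k)},e^{\beta(1-k)})$.

*Step 3: the kernel.* For $\operatorname{Re}x,\operatorname{Re}x'>0$,

$$\frac1{x+x'}=\frac2\pi\int_0^\infty\frac{\omega^2\,d\omega}{(x^2+\omega^2)(x'^2+\omega^2)}.$$

Substituting $1/\omega$ for $\omega$ on $(1,\infty)$, we obtain

$$\gamma(k,k')=\frac2\pi\int_0^1\big(\omega^2h_\omega(k)h_\omega(k')+h_\omega(1-k)h_\omega(1-k')\big)\,d\omega,\tag{4.8}$$

where, with $\kappa=\omega^2/(1-\omega^2)$,

$$h_\omega(k):=\frac{k(1-k)}{k+\omega^2(1-k)}=(1-k)-(1-k)^2\int_0^\infty\kappa e^{-\kappa y}e^{-yk}\,dy.$$

In particular, $\gamma$ is bounded on bounded parts of the strip.

By Cauchy's formula, every polynomial is an integral of $e^{\alpha k}$ against a finite measure on $|\alpha|=1$. Hence $G(k)h_\omega(k)$ is an integral of $e^{\alpha k}$ against a measure on $\Pi$ whose total variation is bounded independently of $\omega$. The same holds for $G(k)h_\omega(1-k)$, with $e^{\alpha(1-k)}$ in place of $e^{\alpha k}$.

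Insert these representations and (4.8) into $\mathcal Q_N(G)$. Steps 1 and 2 allow dominated convergence, which replaces $\mathcal R_N$ by $\mathcal R$. Fubini's theorem then gives (4.5). ∎

The first two terms of (4.5) involve $G$ only on two horizontal lines. The third also involves its values between them, where an entire function can be much larger.

**Proposition 4.4.** *For every $\theta\in(0,\pi)$,*

$$\liminf_{N\to\infty}\frac1N\log\big(d_N(\theta)-\lambda_N(\theta)\big)\ge-2\log(1+r^2)>-\log4.$$

*Proof.* It suffices to prove this along every subsequence on which $\epsilon_N$ converges, say to $\epsilon$. For real parameters $\mu$ and $Y$, take

$$G(k)=\exp\Big(i\mu k+Y\cosh\frac{\pi(k-\frac12-\frac i2s_2)}{s_2}\Big).$$

The hyperbolic cosine is purely imaginary on the lines $\operatorname{Im}k=0$ and $\operatorname{Im}k=s_2$. So, for fixed $\mu$, the first two integrals in (4.5) stay bounded as $Y\to+\infty$. So do the contributions of the horizontal parts of $\mathcal P$.

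On the vertical part write $k=\frac{1-s}2-iy$, with $|y|\le s_2/2$. There

$$G(k+s)\overline{G(\bar k)}=e^{i\mu s}\exp\Big(2Y\cosh\frac{\pi s_1}{2s_2}\,\cos\frac{\pi y}{s_2}\Big).$$

The last factor is positive and concentrates at $y=0$. Its integral $Z(Y)$ tends to infinity. Consequently,

$$\mathcal Q(G)=2Z(Y)\Big(\operatorname{Re}\big(-i\epsilon e^{i\mu s}\gamma(\tfrac{1+s}2,\tfrac{1-s}2)\big)+o(1)\Big).$$

This value of $\gamma$ is nonzero, and $s_1>0$, so we can choose $\mu$ to make the real part negative. Then $\mathcal Q(G)<0$ for large $Y$. Replacing $G$ by a Taylor polynomial of high degree preserves this inequality. By Lemma 4.3, $\mathcal Q_N(G)\le-c$ for large $N$ in the subsequence.

Put $g_m=\sqrt{N-m}\;k_m\,z_N^mG(k_m)$. Then $\|g\|^2\le CN^2$, and

$$\langle g,Sg\rangle=2M|A_N|^2\mathcal Q_N(G)\le-\frac{c\,(1+r^2)^{-N}}{\log N}.$$

Thus $\|S_-\|\ge c(1+r^2)^{-N}/(N^2\log N)$. The left inequality in (3.2), together with $\lambda_N\le d_N\le\pi$, finishes the proof. ∎

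### 4.4 The rate of convergence at all angles

Lemma 3.1 will handle small angles. Near $\theta=\pi$ we need one more estimate.

**Lemma 4.5.** *There is an absolute constant $C$ such that $d_N(\theta)-\lambda_N(\theta)\le C/N$ for all $N$ and all $\theta\in[\frac\pi2,\pi]$.*

*Proof.* Let $n_*=Mr^2/(1+r^2)$, $n_0=\lfloor n_*\rfloor$ and $\Lambda=n_0+1$. Here $n_0<0.15M\le N/3$. Write $b_y=v_{n_0+y}$, and split this sequence into its even and odd parts $b^+$ and $b^-$.

We first show that $b$ is nearly even:

$$|b^-_y|\le C\Big(\frac{|y|}\Lambda+\frac{|y|^3}{\Lambda^2}\Big)(b_y+b_{-y}).\tag{4.9}$$

This is trivial for $y=0$, and for $|y|>n_0/2$, since then $|y|\ge\Lambda/2$. Suppose $1\le y\le n_0/2$. We have $\log(v_n/v_{n-1})=\ell(n)$, where $\ell(n):=\frac12\log(r^2(M-n)/n)$. This function vanishes at $n_*$, and on $[n_0/2,3n_0/2]$ it satisfies $|\ell'|\le C/\Lambda$ and $|\ell''|\le C/\Lambda^2$. Hence

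$$\log\frac{b_y}{b_{-y}}=\sum_{l=1}^y\big(\ell(n_0+l)+\ell(n_0+1-l)\big)=O\Big(\frac y\Lambda+\frac{y^3}{\Lambda^2}\Big),$$

which proves (4.9).

The numbers $v_n^2$ form a binomial law with variance at most $\Lambda$ and mean within $1$ of $n_0$. Thus $\sum_y y^{2l}b_y^2\le C_l\Lambda^l$. In the $\ell^2$ norm, we obtain

$$\|b^+\|\le1,\qquad\|yb^+\|\le C\Lambda^{1/2},\qquad\|b^-\|\le C\Lambda^{-1/2},\qquad\|yb^-\|\le C.$$

The real and imaginary parts of $F(\phi)=\sum_yb_ye^{iy\phi}$ come from $b^+$ and $b^-$. By Cauchy–Schwarz and Parseval,

$$\int_{-\pi}^\pi\big|\operatorname{Im}\big(F(\phi)\overline{F(\phi+\xi)}\big)\big|\,d\phi\le2\pi|\xi|\big(\|b^-\|\|yb^+\|+\|b^+\|\|yb^-\|\big)\le C|\xi|.\tag{4.10}$$

Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Put $\chi(y)=\chi_0(y/N)$. Then $\chi'(y)=\int m(\xi)e^{i\xi y}d\xi$ with $\int|m|\le C/N$. Moreover, for $l\in\mathbb Z$,

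$$\chi(l+n_0)\le\mathbf 1_{l\ge0}\le\chi(l+N-n_0).$$

Each term in the definition of $R$ is a difference of two positive rank-one matrices. Using the smaller weight for $v$ and the larger one for $u$, we get $R\ge\mathcal E$, where

$$\mathcal E_{nn'}=\sum_{l\in\mathbb Z}\chi(l)\,(b_{n-l}b_{n'-l}-b_{l-n}b_{l-n'}),\qquad0\le n,n'<N.$$

A constant weight contributes nothing to this sum. Inserting $\chi(l)=\int m(\xi)\frac{e^{i\xi l}-1}{i\xi}d\xi$ therefore gives

$$\mathcal E_{nn'}=\frac1\pi\int_{\mathbb R}m(\xi)\int_{-\pi}^\pi e^{-in\phi+in'(\phi+\xi)}\,\frac{\operatorname{Im}\big(F(\phi)\overline{F(\phi+\xi)}\big)}\xi\,d\phi\,d\xi.$$

Each matrix $(K_{nn'}e^{-in\phi+in'(\phi+\xi)})$ has trace norm $\operatorname{Tr}K\le\pi$. So (4.10) yields $\|K\circ\mathcal E\|_1\le C/N$. Since $S\ge K\circ\mathcal E$, we have $\operatorname{Tr}S_-\le C/N$, and (3.2) applies. ∎

**Proposition 4.6.** *For each $\theta\in(0,\pi)$, the bounds (1.3) hold. The distance $d_N(\theta)$ has the same complete asymptotic expansion as $\lambda_N(\theta)$, beginning with (1.4), uniformly on compact subsets of $(0,\pi)$. The limit (1.5) holds uniformly on $(0,\pi]$.*

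*Proof.* The first two assertions follow from Propositions 4.2 and 4.4 and Lemma 2.1.

The ratio in (1.5) is at most $1$. To bound it from below, fix $0<\varepsilon<\pi/2$. Integrating (2.1) gives

$$\theta-\lambda_N(\theta)=(1+o(1))\frac{\tan(\theta/2)}M\qquad\text{uniformly for }0<\theta\le\pi-\varepsilon.\tag{4.11}$$

On $[\varepsilon,\pi-\varepsilon]$, the ratio tends uniformly to $1$ by Proposition 4.2.

On $(0,\varepsilon]$, Lemma 3.1 gives $\theta-d_N(\theta)\ge\theta/(2M)$. The ratio is therefore at least $(1-o(1))\frac\varepsilon2\cot\frac\varepsilon2$.

On $[\pi-\varepsilon,\pi]$, we use that $\theta-\lambda_N(\theta)$ is nondecreasing, because $\rho_N'\le1$. By (4.11) it is at least $(1-o(1))\cot(\varepsilon/2)/M$. Lemma 4.5 then bounds the ratio below by $1-C\tan(\varepsilon/2)-o(1)$, with $C$ absolute.

Letting first $N\to\infty$ and then $\varepsilon\to0$ proves (1.5). ∎

**Remark 4.7.** We have not determined the exact exponential rate in (1.3), nor the least $N$ for which $d_N\ne\lambda_N$. The exponential upper bound is proved only on compact subsets of $(0,\pi)$. For angles tending to $0$ or $\pi$, outside the range (1.2), our results give the leading term of $\theta-d_N(\theta)$ but not a full expansion.
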